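\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Fp{{\mathbb F}_p}
\def\E{{\mathbb E}_p}
\def\H{{\mathfrak H}}
\def\A{{\mathcal A}}
\def\sA{{\mathsf A}}
\def\sB{{\mathsf B}}
\def\sC{{\mathsf C}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{th:main}}
\newtheorem*{maincor}{Corollary \ref{cor:main}}
\numberwithin{equation}{section}

\title[Gaussian moments of Fourier coefficients of lifts]
{Gaussian moments of the Fourier coefficients of lifts from pairs of elliptic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Siegel modular forms, half-integral weight, Fourier coefficients, Siegel--Weil formula}
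\subjclass[2020]{11F46 (primary), 11F30, 11F37, 11F27 (secondary)}

\begin{document}

\begin{abstract}
We study the values of the Fourier coefficients of Hayashida's lift of half-integral weight and of the
Miyawaki--Ikeda lift. For a lift of degree $d\ge 12$ we prove that, on every genus of large prime
determinant (twice a prime if $d$ is odd), the normalized coefficients have asymptotically Gaussian
moments up to the order $d/5$. Consequently their distribution is Gaussian, and their signs are
equidistributed, up to an error $O(d^{-1/2})$. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Hayashida \cite{H} attached to a pair of elliptic modular forms a Siegel modular form of half-integral
weight and of even degree. Its counterpart of integral weight and of odd degree is the Miyawaki--Ikeda
lift \cite{Ik2}. The Hecke eigenvalues of these lifts are known. Their Fourier coefficients at
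fundamental matrices are much less understood, since no Hecke relation connects them.

How are such coefficients distributed, and are half of them positive? For forms of half-integral weight
and degree one the question on signs is due to Bruinier and Kohnen \cite{BK}. For Siegel modular forms it
was raised by Choie, Gun and Kohnen \cite{CGK}. In this article we answer both questions for the above
lifts, on each genus of large prime determinant, up to an error which tends to zero as the degree grows
(Theorem~\ref{th:main}, Corollary~\ref{cor:main}). The distribution is Gaussian.
The main tool is an expression of the cumulants of the coefficients as sums over indecomposable
Lagrangian subspaces (Proposition~\ref{prop:cumulant}).

\subsection{}\label{ss:statement}
We now state the results. Let $k$ be an even integer, let $n\geq 1$ and put $\kappa=k-n$. Let
\[
 h(\tau)=\sum_{N>0}c(N)e(N\tau)\in S^+_{\kappa+\frac12}(\Gamma_0(4))
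\]
be a Hecke eigenform with real coefficients, and let $I_{2n}(h)\in S_k(\Gamma_{2n})$ be its Ikeda lift
\cite{Ik}. We treat two cases together.
\begin{enumerate}
\item[(I)] $d=2n-2$, $l=k-\frac12$, $\mathfrak S=S^+_{l}(\Gamma_0(4))$, and $F$ is the form of
half-integral weight which corresponds, by \cite{EZ,Ib}, to the first Fourier--Jacobi coefficient of $I_{2n}(h)$.
\item[(II)] $d=2n-1$, $l=k$, $\mathfrak S=S_l(\Gamma_1)$, and $F=I_{2n}(h)$.
\end{enumerate}
In both cases $F$ has degree $d+1$ and weight $l=\kappa+\frac12+\frac d2$. We write
\[
 F\!\left(\begin{pmatrix}\tau&0\\0&\omega\end{pmatrix}\right)=\sum_M K_M(\omega)\,e(\operatorname{tr}M\tau)
 \qquad(\tau\in\H_d,\ \omega\in\H_1),
\]
so that $K_M\in\mathfrak S$. For $g\in\mathfrak S$ we take Petersson products and put
\[
 \mathcal F_{h,g}(\tau):=\sum_M (K_M,g)\,e(\operatorname{tr}M\tau).
\]
This is Hayashida's lift in case (I) and the Miyawaki--Ikeda lift in case (II). If $g$ is an eigenform and
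$\mathcal F_{h,g}\ne0$, then $\mathcal F_{h,g}$ is a cuspidal Hecke eigenform of degree $d$ (\cite{H}, \cite{Ik2}).

For an odd prime $p$ let $\mathcal G_p$ be the set of classes of positive definite even lattices of rank $d$,
of determinant $p$ in case (I) and of determinant $2p$ in case (II). In case (I) we always assume
$p\equiv(-1)^{d/2}\bmod 4$. Then $\mathcal G_p$ is a single non-empty genus \cite{Ni}.
If $L\in\mathcal G_p$ has Gram matrix $2N_L$, we denote by $a(L)$ the Fourier coefficient of
$\mathcal F_{h,g}$ at $M=4N_L$ in case (I) and at $M=N_L$ in case (II). We give $L$ a probability
proportional to $|\operatorname{Aut}L|^{-1}$, and denote probability and expectation by $\mathbb P_p$ and $\E$.

\begin{mainthm}
Let $d\ge12$ and let $g\in\mathfrak S$ be non-zero with real coefficients. As $p\to\infty$ we have
$\E(a^2)\asymp p^{\kappa}$. Moreover, $\tilde a:=a/\E(a^2)^{1/2}$ satisfies
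\[
 \lim_{p\to\infty}\E(\tilde a^{\,m})=\frac1{\sqrt{2\pi}}\int_\R x^m e^{-x^2/2}\,dx
 \qquad\text{for all }1\le m\le d/5 .
\]
\end{mainthm}

\begin{maincor}
With an absolute implied constant we have
\[
 \limsup_{p\to\infty}\ \sup_{x\in\R}\left|\mathbb P_p(\tilde a\le x)-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}du\right|\ll d^{-1/2}.
\]
In particular, $\mathbb P_p(a>0)$ and $\mathbb P_p(a<0)$ are $\frac12+O(d^{-1/2})$ for all large $p$.
If $d\ge 20$, each of them is at least $\frac1{12}-o(1)$.
\end{maincor}

There is no average over $p$, over $h$ or over $g$ in these statements.

\subsection{About the distribution of Fourier coefficients}
In degree one, the squares $c(N)^2$ at fundamental discriminants are essentially central $L$-values, and their
distribution is expected to be log-normal \cite{CKRS}. The coefficients of the Ikeda lift are constant on each genus.
Thus the Gaussian law above is a feature of the lifts from pairs, and it is not shared by the forms from which they are built.

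For Siegel cusp forms, the known results on signs count sign changes. J\"a\"asaari, Lester and Saha \cite{JLS}
found $X^{1-\varepsilon}$ sign changes among the fundamental coefficients of discriminant about $X$ in degree two.
For general degree see Das and Sarkar \cite{DS}. The second moment over all matrices is given by the Rankin--Selberg
method. We are not aware of an earlier evaluation of a higher moment of the fundamental coefficients of a Siegel eigenform
of degree at least three.

\subsection{About the proof}
By the Maass relation, $a(L)$ is obtained by pairing the theta series of $L$ with a vector in $\C[\Fp]$ whose entries
are built from the numbers $c(N)$, $N\ll p$. The Siegel--Weil formula expresses the $m$-th cumulant as a sum over the
indecomposable Lagrangian subspaces $\Lambda$ of $\Q^{2m}$. To each $\Lambda$ we attach a partition
$\{1,\dots,m\}=\sA\sqcup\sB\sqcup\sC$. Every index in $\sC$ gains a power of $p$, by Iwaniec's bound for $c(N)$.
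If $\sC$ is empty, the resulting estimate is exactly of the size of the main term. In this case we use
that $h$ is an eigenform. The mass of $c(N)^2$ is concentrated on a set of residue classes of small density, and
such a concentration is destroyed by $\Lambda$ unless $m=2$.

Mean value formulas have long been used to compute a number of moments which grows with the dimension;
see Rogers \cite{Ro} and VanderKam \cite{Va}. The sparsity of the large values of $c(N)$ was
proved in a quantitative form by Radziwi\l\l\ and Soundararajan \cite{RS}. Its use for shifted convolutions follows
Holowinsky \cite{Ho} and Lester and Radziwi\l\l\ \cite{LR}; we need only a soft version, which we prove.
Lemma~\ref{lem:doubling} is the doubling method, as in M\"uller \cite{Mu}. The flatness of the reduced density matrix
in Lemma~\ref{lem:bound} is a standard property of stabilizer states in quantum information theory.

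\vspace{0.3cm}
\noindent\textit{Remark 1.1}

The theorem contains the fact that $\mathcal F_{h,g}\ne0$ for $d\ge12$, which is a hypothesis in \cite{H}.
Since $g$ need not be an eigenform, it also applies to every non-trivial real linear combination of lifts with the same $h$.

\vspace{0.3cm}
\noindent\textit{Remark 1.2}

We expect $\tilde a$ to converge in distribution to the Gaussian for each fixed $d\geq 12$. We do not prove this,
because the series which we use for the $m$-th moment diverges for large $m$. We also do not treat composite determinants.

\subsection{}
Sect.~2 fixes the notation. In Sect.~3 we determine the mean square of $c(N)$ in arithmetic progressions.
In Sect.~4 we express $a(L)$ by theta series, and in Sect.~5 we compute its cumulants.
The contribution of one Lagrangian subspace is estimated in Sect.~6. The variance is bounded from below in Sect.~7.
The main results are proved in Sect.~8.

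\section{Notation and definitions}

$\H_m$ : the Siegel upper half space of degree $m$

$\Gamma_m:=\mathrm{Sp}_m(\Z)\subset\Z^{(2m,2m)}$, and $e(x):=e^{2\pi\sqrt{-1}x}$

$y$ : the imaginary part of $\omega\in\H_1$

$d\omega$ : the hyperbolic measure on $\H_1$

$Q(x):=\frac12(x,x)$ : the quadratic form of a lattice $L$

$L^\#$ : the dual lattice of $L$

$\C[X]$ : the functions on a finite set $X$, with orthonormal basis $\{e_x\}$

$\langle\ ,\ \rangle$, $\|\ \|$ : the Hermitian product and the norm on $\C[X]$

$c(N):=0$ for $N\le0$, and $\delta:=\frac1{30}$

Implied constants may depend on $h$, $g$, $m$ and on fixed points of $\H_1$, but never on $p$. We assume that $p$ is large.

\subsection{Discriminant forms}
For $L\in\mathcal G_p$ we put $L_1:=L\perp\Z x_0$ with $Q(x_0)=1$ in case (I), and $L_1:=L$ in case (II).
Then $L_1$ has rank $2n-1$ and determinant $2p$. We identify $L_1^\#/L_1$ with
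\[
 \A_1:=\Fp\oplus\Z/2\Z,\qquad Q(\mu,\nu)=\frac{\epsilon\mu^2}{p}\pm\frac{\nu^2}4 ,
\]
where $\epsilon\in\Fp^\times$ and the sign depend only on $p$ and $d$. The identification is unique up to $\pm1$.
The group $\A:=L^\#/L$ is $\Fp$ in case (I) and $\A_1$ in case (II). We denote the projection $\A_1\to\A$ by
$\beta\mapsto\beta'$. We put
\[
 \theta_L(\omega)=\sum_{\beta'\in\A}\theta_{L,\beta'}(\omega)e_{\beta'}:=\sum_{x\in L^\#}e(Q(x)\omega)\,e_{x+L}.
\]

\subsection{The Weil representation}\label{ss:weil}
The analogous theta series of degree $m$ is a modular form of weight $d/2$ for the unitary Weil representation $\rho$
of $\Gamma_m$ on $\C[\A^m]$. For odd $d$ we pass to the double cover of $\Gamma_m$ without further mention.
We have $\rho=\rho_p\otimes\rho_2$, where $\rho_p$ acts on $\C[\Fp^m]$ and $\rho_2$ belongs to the $2$-part of $\A$.

We define unitary operators on $\C[\Fp]$ by
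\[
 (W(a,b)f)(\mu):=e\bigl(\epsilon(2b\mu+ab)/p\bigr)f(\mu+a).
\]
For a row vector $x=(a_1,\dots,a_m,b_1,\dots,b_m)$ we put $W(x):=\bigotimes_iW(a_i,b_i)$. These operators act
irreducibly on $\C[\Fp^m]$. One checks on generators of $\Gamma_m$ that
\begin{equation}\label{eq:W}
 \rho_p(\gamma)^{-1}W(x)\rho_p(\gamma)=W(x\gamma).
\end{equation}
For a primitive vector $v\in\Z^2$ we choose $\gamma_v\in\Gamma_1$ with bottom row $v$, taking $\gamma_{(0,1)}=1$.
We call $\{\rho_p(\gamma_v)^{-1}e_\mu\}_{\mu\in\Fp}$ the \textit{$v$-basis}. By (\ref{eq:W}), the operator $W(tv)$
multiplies its $\mu$-th vector by $e(2\epsilon t\mu/p)$. The coordinates of $f$ in this basis are the values of
$\rho_p(\gamma_v)f$, and we put
\[
 \|f\|_v:=\max_\mu|(\rho_p(\gamma_v)f)(\mu)|.
\]

\section{Fourier coefficients of $h$ in arithmetic progressions}

In this section we collect the properties of $c(N)$ which will be needed. Let $\lambda_qq^{\kappa-1/2}$ be the eigenvalue
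of $h$ for $T(q^2)$. It is the $q$-th eigenvalue of the Shimura lift of $h$. Hence $|\lambda_q|\le2$ by Deligne's theorem, and
$\sum_q\lambda_q^2/q=\infty$ by the Rankin--Selberg method.

Iwaniec \cite{Iw} proved that the coefficient of a cusp form of weight $\kappa+\frac12$ at a squarefree $N$ is
$O(N^{\kappa/2-1/28+\varepsilon})$. We apply this to $h$ and to $\sum c(4N)e(N\tau)$. Together with the Hecke relations
and Deligne's theorem it gives
\begin{equation}\label{eq:iwaniec}
 c(N)\ll N^{\kappa/2-\delta}\qquad\text{for all }N\ge1.
\end{equation}
For an odd prime $q$ we put
\[
 \chi_q(a):=\left(\frac{(-1)^\kappa a}{q}\right),\qquad \eta_q:=\frac{\sqrt q\,\lambda_q}{q+1}.
\]

\begin{prop}\label{prop:ap}
There is $c_h>0$ such that, for every odd squarefree $P$ and every $a\bmod P$, we have as $X\to\infty$
\[
 \sum_{\substack{N\le X\\ N\equiv a\ (P)}}c(N)^2\sim c_h\,\mathfrak m(a)X^{\kappa+\frac12},\qquad
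 \mathfrak m(a):=\prod_{q|P}\frac{1+\eta_q\chi_q(a)}{q}.
\]
\end{prop}
\begin{proof}
We divide Petersson products by the volume, so that they do not depend on the congruence subgroup and the slash
operators are unitary. Let $h_a$ be the part of $h$ supported on $N\equiv a\bmod P$. By the Rankin--Selberg method the sum
is asymptotic to $(h_a,h_a)X^{\kappa+1/2}$ times a constant depending only on $\kappa$. The form $h_a$ is an orthogonal projection
of $h$, so
\begin{equation}\label{eq:proj}
 (h_a,h_a)=\frac1P\sum_{b\bmod P}e(-ab/P)\,\bigl(h(\,\cdot+b/P),h\bigr).
\end{equation}

By \cite[Theorem 1.7]{Shi} and its proof, the double coset defining $T(q^2)$ has $q(q+1)$ cosets $\xi$, and
$\sum_\xi h|\xi=q\lambda_qh$. For $b\not\equiv0\bmod q$, one of these cosets acts by
\[
 h|\xi=u_q(b)\,h(\tau+b/q),\qquad u_q(b):=q^{-1/2}\sum_{x\bmod q}\chi_q(x)e(-bx/q).
\]
For $r|P$ the product of the double cosets for $q|r$ is a single double coset, and $(h|\xi,h)$ is constant on it.
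Hence, if $b_q\not\equiv0\bmod q$ for all $q|r$, then
\[
 \Bigl(h\bigl(\,\cdot+\textstyle\sum_{q|r}b_q/q\bigr),h\Bigr)=(h,h)\prod_{q|r}\overline{u_q(b_q)}\,\dfrac{\lambda_q}{q+1}.
\]
We insert this into (\ref{eq:proj}) and use $\sum_b\overline{u_q(b)}e(-ab/q)=\sqrt q\,\chi_q(a)$. The result is
$(h_a,h_a)=\mathfrak m(a)(h,h)$.
\end{proof}

We regard $\mathfrak m$ as a probability measure on $\Z/P\Z$.

\begin{cor}\label{cor:sparse}
\textup{(1)} For every $\eta>0$ there are an odd squarefree $P$ and a set $\mathcal Z\subset\Z/P\Z$ such that
$|\mathcal Z|\le\eta P$ and $\mathfrak m(\mathcal Z)\ge1-\eta$.

\textup{(2)} For a fixed $R>0$ and a fixed integer $s\geq1$ we have, as $p\to\infty$,
\[
 \sum_{N\le Rp}|c(N)c(N+sp)|=o(p^{\kappa+\frac12}).
\]
\end{cor}
\begin{proof}
Let $P$ be the product of the odd primes $q\le z$ which do not divide $s$; for (1) take $s=1$. We put
\[
 Y(a):=\sum_{q|P}\eta_q\chi_q(a),\qquad\Sigma:=\sum_{q|P}\eta_q^2,\qquad\mathcal Z:=\{a\mid Y(a)\ge\Sigma/3\}.
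\]
Then $\Sigma\to\infty$ as $z\to\infty$. Let $t$ be prime to $P$. The mean of $Y(a)$ is $0$ for the uniform measure, and it is
$\sum\eta_q^2(1-1/q)\ge2\Sigma/3$ for $\mathfrak m$. The mean of $Y(a+t)$ for $\mathfrak m$ is $-\sum\eta_q^2/q\le0$.
In each case the summands are independent, so the variance is at most $\Sigma$. By Chebyshev's inequality
\[
 |\mathcal Z|/P\le9/\Sigma,\qquad 1-\mathfrak m(\mathcal Z)\le9/\Sigma,\qquad\mathfrak m(\mathcal Z-t)\le9/\Sigma .
\]
This proves (1). For (2) take $t=sp$, and split the sum according as $N+sp$ lies in $\mathcal Z$ or not.
By the Cauchy--Schwarz inequality and Proposition~\ref{prop:ap}, each part is
$\ll(\Sigma^{-1/2}+o(1))p^{\kappa+1/2}$. Now let $z\to\infty$.
\end{proof}

\section{Theta decomposition of the Fourier coefficients}

The aim of this section is to separate $a(L)$ into the theta series of $L$ and a factor which depends only on $p$.

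\subsection{The vector $H$}
Let $A(T)$ be the $T$-th Fourier coefficient of $I_{2n}(h)$. Write $(-1)^n\det(2T)=D_Tf_T^2$ with a fundamental discriminant $D_T$.
By \cite{Ik},
\begin{equation}\label{eq:ikeda}
 A(T)=c(|D_T|)f_T^{\kappa-\frac12}\prod_{q|f_T}\tilde F_q(T,\alpha_q),
\end{equation}
where $\alpha_q+\alpha_q^{-1}=\lambda_q$. Here
$\tilde F_q(T,X)=X^{-\operatorname{ord}_qf_T}F_q(T,q^{-n-1/2}X)$, and $F_q(T,X)$ is the polynomial part of the Siegel series \cite{Ka}.
In particular, $A(T)$ depends only on the genus of $T$.

For $x\in L_1^\#$ and an integer $j>Q(x)$, let $T_{x,j}$ be the lattice $L_1\oplus\Z w$ with $Q(w)=j$ and $(w,\cdot)=(x,\cdot)$ on $L_1$.
Its determinant is $N=4p(j-Q(x))$. The class of $N$ modulo $4p$ determines $x+L_1\in\A_1$ up to sign. Hence the genus of
$T_{x,j}$ depends only on $p$ and $N$, and we may put $c_p(N):=A(T_{x,j})$. For $\beta\in\A_1$ we define
\[
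 H_\beta(\omega):=\sum_{N\equiv-4pQ(\beta)\ (4p)}c_p(N)\,e\!\left(\frac{N\omega}{4p}\right).
\]
These are the theta components of the Fourier--Jacobi coefficient of $I_{2n}(h)$ of index $L_1$. Therefore $H=(H_\beta)$ is a cusp form
of weight $\kappa+\frac12$ for the dual of the Weil representation of $\A_1$ (cf.\ \cite{Zi}). It does not depend on $L\in\mathcal G_p$.
For $\beta=(\mu,\nu)$ the congruence means that $N\equiv-4\epsilon\mu^2\bmod p$ and $(-1)^nN\equiv\nu^2\bmod4$.

The next lemma is the Maass relation in the form which we need (cf.\ \cite{Ko}).

\begin{lemma}\label{lem:maass}
If $p^2\nmid N$, then $c_p(N)=c(N)$. In general $c_p(N)\ll N^{k/2}$.
\end{lemma}
\begin{proof}
The second assertion is Hecke's bound. For the first, let $T=T_{x,j}$ and let $q$ be a prime. Over $\Z_q$ the lattice $L_1$ splits off an
even unimodular lattice $U$ of rank $2n-2$, so $T=U\perp B$ with a binary $B$. If $q\ne p$, the complement of $U$ in $L_1$ represents a unit,
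so $B$ is primitive. If $q=p$, then $B$ is primitive because $p^2\nmid N$.

Let $\xi=1$ if $U$ is split and $\xi=-1$ otherwise. The local density of $T$ in a split unimodular lattice is the density of $U$ times
the density of $B$ in the complement of $U$. This complement is unimodular of sign $\xi$. Hence $F_q(T,X)=F_q(B,\xi q^{n-1}X)$.
Put $f=\operatorname{ord}_qf_T$ and $U_f(X)=(X^{f+1}-X^{-f-1})/(X-X^{-1})$. The formula for a primitive binary form
(cf.\ \cite{Ka}) now gives
\[
 \tilde F_q(T,X)=U_f(X)-\left(\frac{D_T}q\right)q^{-1/2}U_{f-1}(X).
\]
With these factors, (\ref{eq:ikeda}) is the Hecke relation which expresses $c(|D_T|f_T^2)$ by $c(|D_T|)$.
\end{proof}

We put
\[
 K_L(\omega):=\sum_{\beta\in\A_1}\theta_{L,\beta'}(\omega)H_\beta(\omega).
\]
Let $M$ be the matrix attached to $L$ in \S\ref{ss:statement}. In case (II) we have $K_M=K_L$. In case (I) the coefficient of $F$ at
$4N-r\,{}^tr$ is $A\bigl(\smat{N}{r/2}{{}^tr/2}{1}\bigr)$. The upper left block of $4N-r\,{}^tr$ is $4N_L$ exactly when we can take
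$r={}^t(0,\dots,0,\nu)$ and $N$ has the upper left block $N_L$. This gives $K_M(\omega/4)=K_L(\omega)$.

Since $\mathfrak S$ has finite dimension, its dual is spanned by evaluations. Hence there are finitely many $z_j\in\C$ and
$\omega_j\in\H_1$, independent of $p$ and $L$, such that
\begin{equation}\label{eq:points}
 a(L)=\sum_jz_jK_L(\omega_j).
\end{equation}

\subsection{The vectors $f_{\omega,\nu}$}
For $\nu\in\Z/2\Z$ we define $f_{\omega,\nu}\in\C[\Fp]$ by
\[
 f_{\omega,\nu}(\mu):=p^{-\kappa/2}y^{\frac\kappa2+\frac14}\,\overline{H_{(\mu,\nu)}(\omega)}.
\]
By the modularity of $H$, for each $\gamma\in\Gamma_1$ there is a unitary matrix $(u_{\nu\nu'})$ of size $2$ with
\begin{equation}\label{eq:transf}
 \rho_p(\gamma)f_{\omega,\nu}=\sum_{\nu'}u_{\nu\nu'}f_{\gamma\omega,\nu'}.
\end{equation}

\begin{lemma}\label{lem:f}
\textup{(1)} Fix $y_0>0$. Uniformly for $y\ge y_0$ we have $\|f_{\omega,\nu}\|\ll p^{1/4}$ and
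\begin{equation}\label{eq:CS}
 |f_{\omega,\nu}(\mu)|^2\ll p^{-\kappa}y^{\kappa+\frac12}\sum_{N\equiv-4pQ(\mu,\nu)\ (4p)}c_p(N)^2e^{-\pi Ny/2p}.
\end{equation}
\textup{(2)} For $\omega$ in a fixed compact set and all primitive $v\in\Z^2$ we have
\[
 \|f_{\omega,\nu}\|_v\ll p^{-\delta}|v|^{3/2}.
\]
\end{lemma}
\begin{proof}
If $y\gg p^{-1/2}$, then by Lemma~\ref{lem:maass} the terms with $N\ge p^2$ contribute less than any power of $p$ to the sums below.
In the other terms $c_p(N)=c(N)$.

The inequality (\ref{eq:CS}) is the Cauchy--Schwarz inequality. We sum it over $\mu$. Each $N$ occurs at most twice and
$\sum_{N\le X}c(N)^2\ll X^{\kappa+1/2}$, so (1) follows.

If $p^{-1/2}\ll y\ll1$, then (\ref{eq:iwaniec}) gives $|f_{\omega,\nu}(\mu)|\ll p^{-\delta}y^{-3/4}$.
Since $|v|^{-2}\ll\operatorname{Im}\gamma_v\omega\ll1$, this and (\ref{eq:transf}) prove (2) for $|v|\le p^{1/4}$.
For $|v|>p^{1/4}$ we use $\|f_{\omega,\nu}\|_v\le\|f_{\omega,\nu}\|\ll p^{1/4}$.
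\end{proof}

Let $\mathcal N_p$ be the set of positive integers $N$ with $\left(\frac{-\epsilon N}{p}\right)=1$.

\begin{lemma}\label{lem:mass}
There is $R>0$, independent of $p$, such that
\[
 \sum_{N\in\mathcal N_p,\ N\le Rp}c(N)^2\gg p^{\kappa+\frac12}.
\]
\end{lemma}
\begin{proof}
The function $G(\omega):=\sum_\nu\|f_{\omega,\nu}\|^2$ is $\Gamma_1$-invariant. By Lemma~\ref{lem:f}(1) it is $O(p^{1/2})$ everywhere.
Its mean over the closed horocycle of height $y$ is at least
\[
 2p^{-\kappa}y^{\kappa+\frac12}\sum_{N\in\mathcal N_p}c(N)^2e^{-\pi Ny/p}.
\]
By Proposition~\ref{prop:ap} with $P=p$, the limit of this expression for $y\to0$ is $\gg p^{1/2}$.
Closed horocycles equidistribute, so the mean of $G$ over $\Gamma_1\backslash\H_1$ is $\gg p^{1/2}$.
The region $y>Y$ has area $1/Y$. Hence, for some $Y$ independent of $p$, there is a point $\omega$ of the standard fundamental domain with
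$y\le Y$ and $G(\omega)\gg p^{1/2}$. The entries $\mu=0$ contribute $o(1)$ by Lemma~\ref{lem:f}(2). So (\ref{eq:CS}) gives
$\sum_{N\in\mathcal N_p}c(N)^2e^{-\pi Ny/2p}\gg p^{\kappa+1/2}$. If $R$ is large, the terms $N>Rp$ make up less than half of this sum.
\end{proof}

\section{Cumulants and Lagrangian subspaces}

In this section we apply the Siegel--Weil formula. We write the symplectic space of row vectors as $\Q^{2m}=V_1\oplus\dots\oplus V_m$,
where $V_i$ is the plane of the $i$-th and $(m+i)$-th coordinates. For $\sA\subset\{1,\dots,m\}$ we put $V_\sA:=\bigoplus_{i\in\sA}V_i$.
For a Lagrangian subspace $\Lambda$ we put $\Lambda_\sA:=\Lambda\cap V_\sA$. We call $\Lambda$ \textit{indecomposable} if it is not of
the form $\Lambda_\sA\oplus\Lambda_\sB$ for a partition into two non-empty sets.

Every $\Lambda$ is the row space of $(C\ D)$ for some $\gamma=\smat{*}{*}{C}{D}\in\Gamma_m$. We define its height by
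$|\Lambda|:=|\det(\sqrt{-1}C+D)|$. Then $|\Lambda|^2$ is the sum of the squares of the maximal minors of $(C\ D)$.
The absolute convergence of the Siegel Eisenstein series means that
\begin{equation}\label{eq:conv}
 \sum_\Lambda|\Lambda|^{-s}<\infty\qquad\text{for }s>m+1 .
\end{equation}
With $\Omega=\operatorname{diag}(\omega_1,\dots,\omega_m)$ we put
\[
 \Psi_\Lambda(\omega_1,\dots,\omega_m):=\det(C\Omega+D)^{-d/2}\rho(\gamma)^{-1}e_0\in\C[\A^m].
\]
This does not depend on $\gamma$. If $d>2m+2$, the Siegel--Weil formula (\cite{We}; see \cite[\S5]{Mu} for the translation
into this notation), restricted to diagonal matrices, states that
\begin{equation}\label{eq:SW}
 \E\bigl(\theta_L(\omega_1)\otimes\dots\otimes\theta_L(\omega_m)\bigr)=\sum_\Lambda\Psi_\Lambda(\omega_1,\dots,\omega_m).
\end{equation}
No average over the automorphisms of $\A$ is needed, since they are $\pm1$.

We put $\psi_\Lambda:=\rho_p(\gamma)^{-1}e_0\in\C[\Fp^m]$. This is a unit vector, defined up to a factor of absolute value $1$.
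By (\ref{eq:W}),
\begin{equation}\label{eq:stab}
 W(x)\psi_\Lambda=\psi_\Lambda\qquad\text{for all }x\in\Lambda\cap\Z^{2m}.
\end{equation}

\begin{prop}\label{prop:cumulant}
Let $d>2m+2$. The joint cumulant of $\theta_L(\omega_1),\dots,\theta_L(\omega_m)$ is the sum of $\Psi_\Lambda$ over the
indecomposable $\Lambda$. The $m$-th cumulant of $p^{-\kappa/2}a(L)$ is bounded by a finite sum, independent of $p$, of expressions
\begin{equation}\label{eq:cum}
 O\Bigl(\sum_{\Lambda\ \mathrm{indecomposable}}|\Lambda|^{-d/2}\,\bigl|\langle\psi_\Lambda,f_1\otimes\dots\otimes f_m\rangle\bigr|\Bigr).
\end{equation}
Here each $f_i$ is a vector $f_{\omega,\nu}$ with $\omega$ one of the points in \textup{(\ref{eq:points})}.
\end{prop}
\begin{proof}
If $\Lambda$ splits along two partitions of $\{1,\dots,m\}$, then it splits along their common refinement. So $\Lambda$ is uniquely a
direct sum of indecomposable Lagrangians indexed by the blocks of a partition. We can choose $\gamma$ compatible with this
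decomposition, and then $\Psi_\Lambda$ is the tensor product of the terms of the blocks. Thus (\ref{eq:SW}) is a sum, over all partitions,
of products of sums over indecomposable Lagrangians. This is the relation which defines cumulants from moments.

For the second assertion we use (\ref{eq:points}), the multilinearity of cumulants and
\[
 K_L(\omega)=p^{\kappa/2}y^{-\frac\kappa2-\frac14}\sum_\nu\langle\theta_L(\omega),f_{\omega,\nu}\otimes e_\nu\rangle ,
\]
where the factor $e_\nu$ is omitted in case (I). It remains to note that $\rho_2$ is unitary and that
$|\det(C\Omega+D)|\asymp|\Lambda|$ for fixed $\Omega$.
\end{proof}

\section{The contribution of one Lagrangian subspace}

In this section we estimate the inner products in (\ref{eq:cum}).

\subsection{A partition attached to $\Lambda$}
We call $\sA$ \textit{free} if $\Lambda_\sA=0$. The projection of $\Lambda$ to $V_\sA$ is the orthogonal complement of $\Lambda_\sA$
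in $V_\sA$. So $\sA$ is free exactly when this projection is surjective.

We choose disjoint free sets $\sA$ and $\sB$ of the same cardinality $t$, with $t$ as large as possible. Let $\sC$ be the complement of
$\sA\cup\sB$. If $\Lambda$ is indecomposable and $m\ge2$, then every one-element set is free, so $t\ge1$.

\begin{lemma}\label{lem:partition}
For each $i\in\sC$ the spaces $\Lambda_{\sA\cup\{i\}}$ and $\Lambda_{\sB\cup\{i\}}$ have dimension one, and they project onto the same
line in $V_i$.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the projections of $\Lambda_{\sA\cup\sC}$ and $\Lambda_{\sB\cup\sC}$ to $V_\sC$. Since $\sA$ and $\sB$ are free, these
projections are injective and $\dim X=\dim Y=m-2t=|\sC|$. Moreover $X$ is orthogonal to $Y$. We have
$\Lambda_{\sA\cup\{i\}}\cong X\cap V_i$ and $\Lambda_{\sB\cup\{i\}}\cong Y\cap V_i$.

Suppose that $X\cap V_i=0$, so that $\sA\cup\{i\}$ is free. By the maximality of $t$ we have $Y\cap V_j\ne0$ for every other
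$j\in\sC$. By orthogonality, the projection of $X$ to each such $V_j$ has dimension at most one. As $X\cap V_i=0$, we get
$\dim X\le|\sC|-1$, a contradiction. Thus $X\cap V_i\ne0$, and likewise $Y\cap V_i\ne0$. Two non-zero orthogonal subspaces of a symplectic
plane are the same line.
\end{proof}

For $i\in\sC$ let $v_i\in\Z^2$ be a primitive generator of this line.

\begin{lemma}\label{lem:bound}
Suppose that $|\Lambda|<p$. Then $|v_i|\ll|\Lambda|$ for $i\in\sC$, and for arbitrary $f_1,\dots,f_m\in\C[\Fp]$ we have
\[
 \bigl|\langle\psi_\Lambda,f_1\otimes\dots\otimes f_m\rangle\bigr|\le p^{-t/2}\prod_{i\in\sA\cup\sB}\|f_i\|\prod_{i\in\sC}\|f_i\|_{v_i}.
\]
More precisely, for $f_\sA\in\C[\Fp^\sA]$ and $f_\sB\in\C[\Fp^\sB]$ the same bound holds with $\|f_\sA\|\,\|f_\sB\|$ in place of the first product.
\end{lemma}
\begin{proof}
The non-zero maximal minors of $(C\ D)$ are prime to $p$. A set is free exactly when some maximal minor avoiding its columns is non-zero.
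Hence $\sA$ remains free modulo $p$. By Cramer's rule, each of the two lines in Lemma~\ref{lem:partition} is spanned by a vector whose entries
are zero or maximal minors up to sign. The $V_i$-component of this vector is a multiple of $v_i$ by an integer prime to $p$. This also bounds $v_i$.

We expand $\psi_\Lambda=\sum_{\mu\in\Fp^\sC}\psi_\mu\otimes u_\mu$, where $\{u_\mu\}$ is the product of the $v_i$-bases. We regard
$\psi_\mu$ as a matrix with rows indexed by $\Fp^\sA$ and columns indexed by $\Fp^\sB$. Apply (\ref{eq:stab}) to the above vector in
$\Lambda_{\sA\cup\{i\}}$, and let $x_\sA$ be its $V_\sA$-component. We see that the columns of $\psi_\mu$ are eigenvectors of $W(x_\sA)$,
with an eigenvalue which determines $\mu_i$. Therefore the column spaces of the matrices $\psi_\mu$ are mutually orthogonal. In the same way
their row spaces are mutually orthogonal. It follows that
\[
 \Bigl\|\sum_\mu z_\mu\psi_\mu\Bigr\|_{\mathrm{op}}\le\max_\mu|z_\mu|\cdot\max_\mu\|\psi_\mu\|_{\mathrm{op}}\qquad(z_\mu\in\C).
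\]

The matrix $\sum_\mu\psi_\mu\psi_\mu^*$ is the partial trace of the projection onto $\psi_\Lambda$, and it has trace $1$. By
(\ref{eq:stab}) it commutes with $W(x_\sA)$ for all $x\in\Lambda\cap\Z^{2m}$. Since $\sA$ is free modulo $p$, these operators act
irreducibly. So the matrix is the scalar $p^{-t}$, and $\|\psi_\mu\|_{\mathrm{op}}\le p^{-t/2}$. We conclude by taking
$z_\mu=\langle u_\mu,\bigotimes_{i\in\sC}f_i\rangle$.
\end{proof}

From now on the $f_i$ are as in Proposition~\ref{prop:cumulant}. Lemmas~\ref{lem:f} and \ref{lem:bound} give
\begin{equation}\label{eq:uniform}
 \langle\psi_\Lambda,f_1\otimes\dots\otimes f_m\rangle\ll
 \begin{cases}(p^{-\delta}|\Lambda|^{3/2})^{|\sC|}&\text{if }|\Lambda|<p,\\
 p^{m/4}\le|\Lambda|^{m/4}&\text{if }|\Lambda|\ge p.\end{cases}
\end{equation}

\subsection{The case of empty $\sC$}
If $\sC$ is empty, then (\ref{eq:uniform}) gives only $O(1)$. For $m=2$ this is the true size. For larger $m$ we have the following.

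\begin{prop}\label{prop:decay}
Let $m\ge3$ and let $\Lambda$ be a fixed indecomposable Lagrangian. Then
$\langle\psi_\Lambda,f_1\otimes\dots\otimes f_m\rangle\to0$ as $p\to\infty$.
\end{prop}
\begin{proof}
By (\ref{eq:uniform}) we may assume that $\sC$ is empty, so that $m=2t\ge4$. Fix $a\in\sA$. The plane $\Lambda_{\sB\cup\{a\}}$ projects
isomorphically onto $V_a$. It is not contained in any $V_a\oplus V_b$, because it would then split off from $\Lambda$. Hence it is not
contained in the union of these spaces. So $\Lambda$ contains an integral vector
\[
 s_av_a+\sum_{b\in\sB}s_bv_b\qquad(s_i\in\Z,\ v_i\in V_i\text{ primitive})
\]
with $s_a\ne0$ and with $s_b\ne0$ for at least two indices $b_1,b_2\in\sB$. For $i\in\sB\cup\{a\}$ we use the $v_i$-basis in the
$i$-th factor. By (\ref{eq:stab}), $\psi_\Lambda$ is supported on
\[
 \mu_a=\ell(\mu_\sB):=-s_a^{-1}\sum_{b\in\sB}s_b\mu_b .
\]

Let $R\ge1$ and $\eta>0$, and take $P$ and $\mathcal Z$ from Corollary~\ref{cor:sparse}(1). We put
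\[
 E:=\{\mu\in\Fp\mid-4\epsilon\mu^2\equiv N\bmod p\ \text{ for some }1\le N\le Rp\text{ with }(N\bmod P)\in\mathcal Z\}.
\]
Let $\Pi_a$ and $\Pi_\sB$ be the orthogonal projections defined by the conditions $\mu_a\in E$ and $\ell(\mu_\sB)\in E$. They agree on
$\psi_\Lambda$, so $\psi_\Lambda=(1-\Pi_a)\psi_\Lambda+\Pi_\sB\psi_\Lambda$. Write $f_\sB=\bigotimes_{b\in\sB}f_b$. By
Lemmas~\ref{lem:bound} and \ref{lem:f}(1),
\begin{equation}\label{eq:split}
 \langle\psi_\Lambda,f_1\otimes\dots\otimes f_m\rangle\ll p^{-1/4}\|(1-\Pi_a)f_a\|+p^{-t/4}\|\Pi_\sB f_\sB\| .
\end{equation}
We estimate the two terms. The implied constants below do not depend on $R$ and $\eta$.

By (\ref{eq:transf}), the coordinates of $f_a$ are a combination of the values of two vectors $f_{\omega',\nu'}$, where $\omega'$ is fixed.
If $\mu\notin E$, then every $N$ which occurs in (\ref{eq:CS}) satisfies $N>Rp$ or $(N\bmod P)\notin\mathcal Z$. Proposition~\ref{prop:ap}
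therefore gives, with some $c_1>0$,
\begin{equation}\label{eq:first}
 \limsup_{p\to\infty}p^{-1/2}\|(1-\Pi_a)f_a\|^2\ll e^{-c_1R}+\eta R^{\kappa+\frac12}.
\end{equation}

For the second term put $w_b(\mu):=p^{-1/2}|(\rho_p(\gamma_{v_b})f_b)(\mu)|^2$. By Lemma~\ref{lem:f} we have $\sum_\mu w_b(\mu)\ll1$ and
$w_b(\mu)\ll p^{-1/2-2\delta}$. Hence $\|w_b\|^2\ll p^{-1/2-2\delta}$. Let $\sigma$ be the image of the measure $\prod_bw_b(\mu_b)$ under the map
$\mu_\sB\mapsto-4\epsilon\,\ell(\mu_\sB)^2\in\Fp$. Its total mass is $O(1)$.

Let $r\in\Fp^\times$. In the Fourier coefficient $\sum_x\sigma(x)e(rx/p)$ we fix all variables except $\mu_{b_1}$ and $\mu_{b_2}$.
The phase contains $\mu_{b_1}\mu_{b_2}$ with a non-zero coefficient. Since the finite Fourier matrix has norm $\sqrt p$, we obtain
\[
 \sum_x\sigma(x)e(rx/p)\ll\sqrt p\,\|w_{b_1}\|\,\|w_{b_2}\|\ll p^{-2\delta}.
\]
By completion, an arithmetic progression in $\Fp$ with $J$ terms has measure $\ll J/p+p^{-2\delta}\log p$. The residues of the integers $N$
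in the definition of $E$ form $|\mathcal Z|\le\eta P$ progressions, each with at most $Rp/P+1$ terms. Thus
\begin{equation}\label{eq:second}
 \limsup_{p\to\infty}p^{-t/2}\|\Pi_\sB f_\sB\|^2\ll\eta R .
\end{equation}
We insert (\ref{eq:first}) and (\ref{eq:second}) into (\ref{eq:split}), and let first $\eta\to0$ and then $R\to\infty$.
\end{proof}

\section{A lower bound for the variance}

In this section we assume $d\ge12$ and prove the following.

\begin{prop}\label{prop:variance}
The variance of $a(L)$ is $\gg p^\kappa$.
\end{prop}

We write $g(\omega/4)$ in case (I), and $g(\omega)$ in case (II), as $\sum_ub(u)e(u\omega)$. Here $u$ runs over the positive elements of
$\frac14\Z$. For $\beta=(\mu,\nu)$ let $g_\beta$ be the part of this series with $u\equiv-\nu^2/4\bmod1$ in case (I), and let $g_\beta=g$ in
case (II). For a modular form $\varphi$ of weight $d/2$ and type $\rho$ we put
\[
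 \mathcal L(\varphi):=\int_{\Gamma_1\backslash\H_1}\sum_{\beta\in\A_1}\varphi_{\beta'}(\omega)H_\beta(\omega)\overline{g_\beta(\omega)}\,y^l\,d\omega .
\]
Then $a(L)=\mathcal L(\theta_L)$ up to a positive constant which is independent of $p$ and $L$. In case (I) this follows from
\cite[Theorem~5.4]{EZ}. We normalize this constant to be $1$.

Let $(\varphi,\varphi'):=\int_{\Gamma_1\backslash\H_1}\langle\varphi,\varphi'\rangle y^{d/2}d\omega$, and let $\phi$ be the cusp form with
$\mathcal L(\varphi)=(\varphi,\phi)$ for all cusp forms $\varphi$. The form $\theta_L-\E\theta_L$ is cuspidal, so
$a(L)-\E a=(\theta_L-\E\theta_L,\phi)$. Proposition~\ref{prop:variance} follows from the next two lemmas.

\begin{lemma}\label{lem:doubling}
We have $\E|(\theta_L-\E\theta_L,\phi)|^2\gg p^{-1/2}(\phi,\phi)$.
\end{lemma}
\begin{proof}
Since $\overline{\theta_L(\omega')}=\theta_L(-\overline{\omega'})$, the covariance of $\theta_L(\omega)$ and $\overline{\theta_L(\omega')}$ is
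the sum of $\Psi_\Lambda(\omega,-\overline{\omega'})$ over the indecomposable $\Lambda\subset\Q^4$. These $\Lambda$ are the graphs of
the rational matrices of determinant $-1$. Their orbits under $\Gamma_1\times\Gamma_1$ are represented by the row spaces $\Lambda_r$ of
\[
 (C\ D)=\begin{pmatrix}1&r&0&0\\0&0&r&-1\end{pmatrix}\qquad(r\ge1),
\]
and the stabilizer of $\Lambda_r$ is isomorphic to $\Gamma_0(r^2)$. The space $\Lambda_r$ is obtained from $\Lambda_0$ by an element of
$\mathrm{GL}_2(\Z)\subset\Gamma_2$. So, with $|\varepsilon_r|=1$,
\[
 \Psi_{\Lambda_r}(\omega,-\overline{\omega'})=\varepsilon_r|\A|^{-1/2}(\omega-r^2\overline{\omega'})^{-d/2}\sum_{x\in\A}e_x\otimes e_{rx}.
\]
We integrate against $\overline{\phi(\omega)}\otimes\phi(\omega')$ and unfold each orbit. The integral over $\omega\in\H_1$ is evaluated by the
reproducing formula. The orbit of $\Lambda_r$ then contributes
\[
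 c_d\,\varepsilon_r|\A|^{-1/2}\int_{\Gamma_0(r^2)\backslash\H_1}\sum_{x\in\A}\overline{\phi_x(r^2\omega)}\,\phi_{rx}(\omega)\,y^{d/2}d\omega ,
\]
where $c_d\ne0$ depends only on $d$. For $r=1$ the integral is $(\phi,\phi)$. The kernel of multiplication by $r$ on $\A$ has at most $r$
elements, and $[\Gamma_1:\Gamma_0(r^2)]\le r^3$. By the Cauchy--Schwarz inequality the integral is at most $r^{(7-d)/2}(\phi,\phi)$ in absolute value.
The lemma follows, since $\sum_{r\ge2}r^{-5/2}<\frac12$ and $|\A|\le2p$.
\end{proof}

\begin{lemma}
We have $(\phi,\phi)\gg p^{\kappa+\frac12}$.
\end{lemma}
\begin{proof}
Let $\phi(x,t)$ be the coefficient of $e(t\omega)$ in $\phi_x$, where $t\equiv Q(x)\bmod1$. Assume that the $\Fp$-component of $x$ is not zero.
We apply the identity $\mathcal L(\varphi)=(\varphi,\phi)$ to the Poincar\'e series of index $(x,t)$ and unfold both sides.
By Lemma~\ref{lem:maass} this gives
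\begin{equation}\label{eq:phi}
 \phi(x,t)=c_2\,t^{\frac d2-1}\sum_ub(u)u^{1-l}c(4p(u-t)),
\end{equation}
where $c_2>0$ depends only on $d$ and $l$.

Let $R$ be as in Lemma~\ref{lem:mass}. In case (I) we choose $u_\nu\ge1+R/4$ with $b(u_\nu)\ne0$ and $u_\nu\equiv-\nu^2/4\bmod1$, for
$\nu=0,1$. This is possible because both components of $g$ are non-zero modular forms of positive weight. In case (II) we choose
$u_0=u_1\ge1+R/4$ with $b(u_0)\ne0$. Let $\mathcal T$ be the set of $t\in[1,\max(u_0,u_1)]$ which are congruent to $Q(x)$ for some $x$ as above.
We define
\[
 \mathbf c_u:=\bigl(c(4p(u-t))\bigr)_{t\in\mathcal T}\in\C[\mathcal T].
\]
Integrating over the region $y\ge1$ and using (\ref{eq:phi}), we get
\[
 (\phi,\phi)\gg\Bigl\|\sum_ub(u)u^{1-l}\mathbf c_u\Bigr\|^2 .
\]

We have $\|\mathbf c_u\|^2\ll(pu)^{\kappa+1/2}$ and $b(u)\ll u^{l/2}$. So the $u$-th term has norm $\ll p^{\kappa/2+1/4}u^{1-d/4}$, which is summable.
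For fixed $u\ne u'$, Corollary~\ref{cor:sparse}(2) gives $\langle\mathbf c_u,\mathbf c_{u'}\rangle=o(p^{\kappa+1/2})$. By dominated convergence
\[
 (\phi,\phi)\gg\sum_ub(u)^2u^{2-2l}\|\mathbf c_u\|^2-o(p^{\kappa+\frac12}).
\]
Let $N\in\mathcal N_p$ with $N\le Rp$ and $c(N)\ne0$. Then $N\equiv-4pQ(\mu,\nu)\bmod4p$ for some $\mu\ne0$ and some $\nu$, and
$u_\nu-N/4p$ belongs to $\mathcal T$. Thus $c(N)$ is an entry of $\mathbf c_{u_0}$ or of $\mathbf c_{u_1}$, and Lemma~\ref{lem:mass} completes the proof.
\end{proof}

\section{Gaussian moments and signs of the Fourier coefficients}

We can now prove the results stated in the introduction.

\begin{theorem}\label{th:main}
Let $d\ge12$ and let $g\in\mathfrak S$ be non-zero with real coefficients. As $p\to\infty$ we have
$\E(a^2)\asymp p^{\kappa}$. Moreover, $\tilde a:=a/\E(a^2)^{1/2}$ satisfies
\[
 \lim_{p\to\infty}\E(\tilde a^{\,m})=\frac1{\sqrt{2\pi}}\int_\R x^m e^{-x^2/2}\,dx
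 \qquad\text{for all }1\le m\le d/5 .
\]
\end{theorem}
\begin{proof}
Let $C_m$ be the $m$-th cumulant of the real random variable $p^{-\kappa/2}a(L)$. We use Proposition~\ref{prop:cumulant} and (\ref{eq:conv}).

For $m=1$ the inner product in (\ref{eq:cum}) is $\ll p^{-\delta}|\Lambda|^{3/2}$, by Lemma~\ref{lem:f}(2). Hence $C_1\ll p^{-\delta}$.

For $m=2$ the set $\sC$ is empty, and the inner product is $\ll|\Lambda|^{1/2}$ by (\ref{eq:uniform}). Hence $C_2\ll1$.
By Proposition~\ref{prop:variance} we also have $C_2\gg1$. Thus $\E(a^2)=p^\kappa(C_2+C_1^2)\asymp p^\kappa$.

Let $3\le m\le d/5$. Since $|\sC|\le m-2$, the estimate (\ref{eq:uniform}) shows that the term of $\Lambda$ in (\ref{eq:cum}) is
$\ll|\Lambda|^{-s}$, uniformly in $p$, where
\[
 s=\frac d2-\frac{3(m-2)}2\ge m+3 .
\]
Each term tends to zero by Proposition~\ref{prop:decay}. By dominated convergence $C_m\to0$.

Therefore the cumulants of $\tilde a$ of order at most $d/5$ tend to $0,1,0,0,\dots$. These are the cumulants of the standard Gaussian, and the
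$m$-th moment is a polynomial in the first $m$ cumulants.
\end{proof}

\begin{cor}\label{cor:main}
With an absolute implied constant we have
\[
 \limsup_{p\to\infty}\ \sup_{x\in\R}\left|\mathbb P_p(\tilde a\le x)-\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-u^2/2}du\right|\ll d^{-1/2}.
\]
In particular, $\mathbb P_p(a>0)$ and $\mathbb P_p(a<0)$ are $\frac12+O(d^{-1/2})$ for all large $p$.
If $d\ge 20$, each of them is at least $\frac1{12}-o(1)$.
\end{cor}
\begin{proof}
Let $m$ be the largest even integer not exceeding $d/5$, and put $T=\sqrt{m/e}$. The $m$-th Gaussian moment divided by $m!$ is
$2^{-m/2}/(m/2)!\le T^{-m}$. By Taylor's formula and Theorem~\ref{th:main}, we have uniformly for $|u|\le T$
\[
 \bigl|\E(e^{\sqrt{-1}u\tilde a})-e^{-u^2/2}\bigr|\le2(|u|/T)^m+o(|u|)\qquad(p\to\infty).
\]
Esseen's smoothing inequality \cite[XVI.3]{Fe} bounds the supremum in the statement by
\[
 \frac1\pi\int_{-T}^T\bigl|\E(e^{\sqrt{-1}u\tilde a})-e^{-u^2/2}\bigr|\frac{du}{|u|}+\frac{24}{\pi\sqrt{2\pi}\,T}
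 \le\frac4{\pi m}+\frac{24}{\pi\sqrt{2\pi}\,T}+o(1).
\]
This proves the first two assertions.

If $d\ge20$, then $\E(\tilde a^4)\to3$, and H\"older's inequality gives $\E|\tilde a|\ge3^{-1/2}-o(1)$. Since $\E(\tilde a)\to0$, the positive part
and the negative part of $\tilde a$ each have mean at least $\frac12\,3^{-1/2}-o(1)$. The last assertion follows by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
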